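\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\sos}{\sum\rr[x]^2}

\theoremstyle{plain}
\newtheorem{twr}{Theorem}[section]
\newtheorem{lemat}[twr]{Lemma}
\newtheorem{cor}[twr]{Corollary}
\newtheorem{prop}[twr]{Proposition}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{remark}[twr]{Remark}
\newtheorem{exa}[twr]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Convex multiples of nonnegative polynomials]{Convex multiples of nonnegative polynomials\\ and the optimal convexifying exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a polynomial nonnegative on a convex semialgebraic set $X\subset\rr^n$. We prove that $qf$ is convex on $X$ for some polynomial $q$, nonnegative and not identically zero on $X$, if and only if $f(\frac{x+y}{2})\le C(f(x)+f(y))$ on $X$ for some constant $C$. The factor $q$ can then be chosen to be a sum of squares. The set $X$ may be unbounded, $f$ may have zeros, and nothing is assumed about the leading form of $f$. This extends the convexification theorem of Kurdyka and Spodzieja to every case in which such a factor exists. For their factor $(1+|x|^2)^N$ we show that the leading form need only be positive on the recession cone of $X$, and we find the best exponent $N$ in terms of the degree and a condition number of $f$.
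\end{abstract}
\maketitle

\section*{Introduction}

This paper deals with two questions about making a polynomial convex by multiplication. In the first part we decide which polynomials nonnegative on a convex semialgebraic set have a convex multiple there, and we construct the factor. In the second part we turn to the particular factor $(1+|x|^2)^N$ and determine how large $N$ has to be.

\subsection{Notation and known results}

We write $\rr[x]$ for the ring of real polynomials in $x=(x_1,\ldots,x_n)$ and $\sos$ for its cone of sums of squares. The leading form of a polynomial $f$ of degree $d$ is denoted by $f_d$, and
\[
\vf_N(x):=(1+|x|^2)^Nf(x).
\]
When a vector $v\in\rr^n$ is given, $g'=\partial_vg$ and $g''=\partial_v^2g$ are the derivatives of $g$ along $v$. A function $g$ is \emph{strongly convex} on $X$ if $g-\mu|x|^2$ is convex on $X$ for some $\mu>0$. The letters $c,C$ stand for positive constants which may change from line to line, and $A\asymp B$ means $cB\le A\le CB$.

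K.~Kurdyka and S.~Spodzieja \cite[Theorems 4.1 and 5.5]{KS} proved the following convexification theorem. \emph{Let $X\subset\rr^n$ be closed and convex, and let $\inf_Xf>0$. If $X$ is compact, or if
\begin{equation}\label{E}\tag{E}
f_d^{-1}(0)=\{0\},
\end{equation}
then $\vf_N$ is strongly convex on $X$ for all large $N$.} In the compact case they bounded $N$ by means of the coefficients of $f$, its minimum on $X$ and the radius of $X$. Positive definite forms on $\rr^n$ had been treated earlier by B.~Reznick \cite[Theorem 3.12]{Re1}, \cite[Theorem 4.6]{Re2}.

Later work changed the factor. A.~N.~Abdullah, K.~Rosiak and S.~Spodzieja \cite{ARS} showed that on a compact set $1+|x|^2$ may be replaced by any positive strongly convex $C^2$ function. K.~Kurdyka, K.~Kuta and S.~Spodzieja \cite{KKS} used $e^{N|x|^2}$, still under \eqref{E} for unbounded $X$, and removed \eqref{E} by passing to the double exponential $e^{e^{N|x|^2}}$. As far as we know, the polynomials which admit a \emph{polynomial} convexifying factor have not been characterized, even for $X=\rr^2$.

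\subsection{Existence of a convexifying factor}

Our main result is Theorem \ref{main}. It states that if $X$ is convex and semialgebraic, and $f$ is nonnegative and not identically zero on $X$, then the following are equivalent:
\begin{enumerate}
\item[(i)] $qf$ is convex on $X$ for some $q\in\rr[x]$ which is nonnegative and not identically zero on $X$,
\item[(ii)] for some constant $C$ the \emph{midpoint inequality} holds:
\begin{equation}\label{M}\tag{M}
f\Big(\frac{x+y}{2}\Big)\le C\big(f(x)+f(y)\big)\quad\text{for }x,y\in X,
\end{equation}
\item[(iii)] $\sigma f$ is convex on $X$ for some $\sigma\in\sos$ positive on $X\setminus f^{-1}(0)$.
\end{enumerate}
For example, the polynomial $(1+x_1^2)(1+x_2^2)$ on $\rr^2$ violates \eqref{M} at the points $(t,0)$, $(0,t)$, so it has no such factor. The polynomial $1+x_1^4+x_1^2x_2^3+x_2^6$ violates \eqref{E} but satisfies \eqref{M}, so it has one. This factor can never be convex (Example \ref{ex1}), so the factors of \cite{KS,ARS} do not suffice. The theorem is false for general closed convex sets (Example \ref{ex2}).

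The proof has two main steps. In Section \ref{secweights} we deduce from \eqref{M} that, in suitable linear coordinates, $f$ is governed by one system of weights at infinity and by another near its zeros. This is an analogue of H.~Schulz's normal form for convex functions of finite type \cite{Sch}. In Section \ref{secfactor} we multiply $f$ by a high power of a convex polynomial, as in \cite{Re2,KS,ARS}. The difficulty is that, for unequal weights, the Hessian of this polynomial degenerates along the coordinate hyperplanes after rescaling. We therefore first multiply $f$ by an explicit sum of squares which makes it flat across these hyperplanes (Lemma \ref{flat}).

\subsection{The optimal exponent}

In Section \ref{secexp} the set $X$ is closed and convex, and need not be semialgebraic. We replace \eqref{E} by positivity of $f_d$ on the nonzero vectors of the recession cone of $X$. This condition is necessary whenever that cone has interior points (Proposition \ref{necessary}). Put
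\begin{equation}\label{kappa}\tag{K}
\kappa(f,X):=\sup_{x\in\rr^n}\frac{|f(x)|}{(1+|x|^2)^{d/2}}\Big/\inf_{x\in X}\frac{f(x)}{(1+|x|^2)^{d/2}}.
\end{equation}
By Theorem \ref{exponent}, for $n\ge2$, $N\ge1$ and $\kappa>1$ the polynomial $\vf_N$ is convex on $X$ for all such pairs with $\deg f=d$ and $\kappa(f,X)\le\kappa$ if and only if
\[
4N(N+d)\ge(2N+d-1)\,d^2\kappa^2 .
\]
Thus the threshold is about $d^2\kappa^2/2$ in every dimension $n\ge 2$. For $X=\rr^n$ it drops to about $d^2\kappa/32$, and the constant $1/32$ is optimal (Proposition \ref{global}). The bound obtained from \cite[Theorem 3.12]{Re1} in this case is of order $nd^2\kappa$.

\section{The midpoint inequality}

In this section $X\subset\rr^n$ is convex and $f\in\rr[x]$ is nonnegative on $X$. We set
\[
X_t:=\{x\in X:f(x)\le t\}.
\]
For a polynomial $p$ in one variable let $\|p\|=\max_{[0,1]}|p|$.

\begin{lemat}\label{nec}
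Let $q\in\rr[x]$ be nonnegative and not identically zero on $X$. If $qf$ is convex on $X$, then $f$ satisfies \eqref{M}.
\end{lemat}

\begin{proof}
A product of nonzero polynomials is nonzero. By compactness of unit spheres there is therefore $C$ such that $\|p_1\|\,\|p_2\|\le C\|p_1p_2\|$ whenever $\deg p_1\le\deg f$ and $\deg p_2\le\deg q$. Take $x,y\in X$ with $q(x)\ne0$, and put $p_1(t)=f(x+t(y-x))$, $p_2(t)=q(x+t(y-x))$. Since $p_1p_2$ is nonnegative and convex on $[0,1]$,
\[
\|p_1\|\,\|p_2\|\le C\big(q(x)f(x)+q(y)f(y)\big)\le C\|p_2\|\big(f(x)+f(y)\big).
\]
Dividing by $\|p_2\|>0$ we get \eqref{M} for these $x,y$. The points where $q\ne0$ are dense in the convex set $X$, so \eqref{M} holds everywhere.
\end{proof}

\begin{lemat}\label{envelope}
Condition \eqref{M} holds if and only if there are a convex function $\psi:X\to[0,\infty)$ and a constant $C$ with $\psi\le f\le C\psi$ on $X$.
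\end{lemat}

\begin{proof}
The ``if'' part is clear. Assume \eqref{M} and fix $k$ with $2^k\ge\deg f$. Let $x,y\in X$, $f(x)\le f(y)$, and $p(t)=f(x+t(y-x))$. Bisecting $k$ times we get $0\le p(j2^{-k})\le C_1f(y)$ for $j=0,\ldots,2^k$. By Lagrange interpolation $\|dp/dt\|\le C_2f(y)$, where $C_1,C_2$ do not depend on $x,y$. Hence, with $C_3=1+C_2$,
\[
f((1-t)x+ty)\le f(x)+C_2tf(y)\le C_3\big((1-t)f(x)+tf(y)\big),\quad t\in[0,1].
\]
By symmetry, the outer inequality holds for all $x,y\in X$. By induction,
\[
f\Big(\sum\lambda_iy_i\Big)\le C_3^{n+1}\sum\lambda_if(y_i)
\]
for every convex combination of $n+2$ points $y_i\in X$. Let $\psi(x)$ be the infimum of the numbers $u$ such that $(x,u)$ lies in the convex hull of the graph of $f|_X$. Then $\psi$ is convex and $0\le\psi\le f$. Carath\'eodory's theorem in $\rr^{n+1}$ gives $f\le C_3^{n+1}\psi$.
\end{proof}

\begin{lemat}\label{invariance}
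Assume that $X$ has nonempty interior and that \eqref{M} holds. If $y_j\in X_t$, $|y_j|\to\infty$ and $y_j/|y_j|\to v$, then $\partial_vf$ is the zero polynomial.
\end{lemat}

\begin{proof}
Let $x\in X$ and $u\ge0$. For large $j$ the point $x+u(y_j-x)/|y_j|$ lies on the segment $[x,y_j]$, and it tends to $x+uv$. By Lemma \ref{envelope} we obtain $0\le f(x+uv)\le C(f(x)+t)$. A polynomial in $u$ which is bounded on $[0,\infty)$ is constant. So $\partial_vf$ vanishes on $X$, and hence on $\rr^n$.
\end{proof}

\section{Weights at infinity and near the zeros}\label{secweights}

Let $f$ be positive on a set $Y\subset\rr^n$ and let $\ve\in\{1,-1\}$. We say that $f$ is \emph{quasi-elliptic of type $\ve$ on $Y$} if there are linear coordinates $x_1,\ldots,x_n$, in which $f=\sum a_\nu x^\nu$, and integers $w_1,\ldots,w_n\ge0$, $D\ge1$ such that
\begin{gather}
\ve\big(D-\langle w,\nu\rangle\big)\ge0\quad\text{whenever }a_\nu\ne0,\label{Q1}\\
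\text{the functions }f^{-\ve},\ x_1f^{-w_1/D},\ \ldots,\ x_nf^{-w_n/D}\text{ are bounded on }Y.\label{Q2}
\end{gather}
Type $1$ concerns large values of $f$ and type $-1$ small values. Zero weights are allowed.

We use two standard facts. A positive semialgebraic function of one variable is asymptotic to $ct^\omega$, with $c>0$ and $\omega\in\mathbb Q$, as $t\to\infty$, and likewise as $t\to0^+$. A bounded semialgebraic function has limits at both ends (see \cite[Chapter 2]{BCR}).

\begin{prop}\label{weights}
Let $X$ be a closed convex semialgebraic set with nonempty interior. Let $f\ne0$ be nonnegative on $X$ and satisfy \eqref{M}. Assume that all the sets $X_t$ are compact, $0\in X$ and $f(0)=\min_Xf$. Then for every $T>0$:
\begin{enumerate}
\item[\rm(a)] $f$ is quasi-elliptic of type $1$ on $\{x\in X:f(x)\ge T\}$,
\item[\rm(b)] if $f(0)=0$, then $f$ is quasi-elliptic of type $-1$ on $\{x\in X:0<f(x)\le T\}$.
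\end{enumerate}
\end{prop}

\begin{proof}
We prove both parts at once. Put $\ve=1$ in (a) and $\ve=-1$ in (b). All limits below are taken as $t^\ve\to\infty$.

For $t>f(0)$ let $B_t\subset X$ be the convex hull of $X_t$. These sets are compact, increase with $t$, contain $0$ and have nonempty interior. By Lemma \ref{envelope},
\begin{equation}\label{onhull}
0\le f\le Ct\quad\text{on }B_t.
\end{equation}
For a linear form $\ell\ne0$ the function $\|\ell\|_t:=\max_{B_t}|\ell|=\max_{X_t}|\ell|$ is positive, nondecreasing and semialgebraic in $t$. So it is asymptotic to $ct^{\omega(\ell)}$ for some rational $\omega(\ell)\ge0$. By the triangle inequality, the sets $\{\ell\ne 0:\ve\omega(\ell)\le a\}\cup\{0\}$, $a\in\rr$, form a chain of linear subspaces. Choose a basis of the smallest nonzero one and extend it successively to bases of the others. We obtain coordinates $x_1,\ldots,x_n$ such that, with $\omega_i=\omega(x_i)$,
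\begin{equation}\label{adapted}
\omega(\ell)=a\quad\text{for every nonzero linear combination $\ell$ of the $x_i$ with $\omega_i=a$.}
\end{equation}

Let $\delta_t(x)=(t^{\omega_1}x_1,\ldots,t^{\omega_n}x_n)$ and $K_t=\delta_t^{-1}(B_t)$. The sets $K_t$ stay bounded. For each linear form $\ell$ the function $t\mapsto\max_{K_t}\ell$ is semialgebraic, so it has a finite limit. Hence $K_t$ tends to a compact convex set $K\ni0$ in the Hausdorff metric (see \cite[Section 1.8]{Schn}).

We claim that $K$ has nonempty interior. For $0<\lambda<1$ the inclusion $B_{\lambda t}\subset B_t$ reads $\delta_\lambda(K_{\lambda t})\subset K_t$. In the limit, $\delta_\lambda(K)\subset K$. Suppose that a linear form $\ell\ne0$ vanishes on $K$. Write $\ell=\sum_a\ell_a$, where $\ell_a$ involves only the $x_i$ with $\omega_i=a$. Then
\[
\sum_a\lambda^a\ell_a(x)=\ell(\delta_\lambda(x))=0\quad\text{for }x\in K,\ 0<\lambda<1,
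\]
so every $\ell_a$ vanishes on $K$. Thus $t^{-a}\|\ell_a\|_t=\max_{K_t}|\ell_a|\to0$. For $\ell_a\ne0$ this contradicts \eqref{adapted}, and the claim follows.

Being convex, the sets $K_t$ contain a fixed ball once $t^\ve$ is large. By \eqref{onhull} the polynomials
\[
t^{-1}f(\delta_t(x))=\sum_\nu a_\nu t^{\langle\omega,\nu\rangle-1}x^\nu
\]
are uniformly bounded on this ball, so their coefficients stay bounded. Therefore $\ve(1-\langle\omega,\nu\rangle)\ge0$ whenever $a_\nu\ne0$. Writing $\omega_i=w_i/D$ with a common denominator $D$, we get \eqref{Q1}.

Finally, $\max_{X_t}|x_i|\le Ct^{\omega_i}$ when $t^\ve$ is large. The remaining values $t\ge T$ in (a), and $t\le T$ in (b), lie in a compact subinterval of $(0,\infty)$. After enlarging $C$, the bound $|x_i|\le Ct^{\omega_i}$ on $X_t$ holds for them too. Taking $t=f(x)$ gives \eqref{Q2}.
\end{proof}

\section{Convexifying quasi-elliptic polynomials}\label{secfactor}

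Throughout this section $f\ne0$ is quasi-elliptic of type $\ve$ on an arbitrary set $Y\subset\rr^n$, and we use the coordinates of \eqref{Q1} and \eqref{Q2}. We add a variable $x_0$ of weight $w_0:=\ve$. A polynomial in $(x_0,x)$ is called \emph{homogeneous of weight $e$} if all its monomials have weight $e$ with respect to $w_0,\ldots,w_n$. By \eqref{Q1},
\[
\tilde f(x_0,x):=\sum_\nu a_\nu\,x_0^{\ve(D-\langle w,\nu\rangle)}x^\nu
\]
is a polynomial. It is homogeneous of weight $D$, and $\tilde f(1,x)=f(x)$. Put
\[
U=\{(x_0,x)\in\rr^{n+1}:\tilde f(x_0,x)>0\},\qquad S=\{i\in\{0,\ldots,n\}:w_i>0\}.
\]
Let $L>0$ be a common multiple of the numbers $2w_i$, $i\in S$. The integers $m_i:=L/w_i$, $i\in S$, are even, and
\[
\tilde\beta:=\sum_{i\in S}x_i^{m_i}
\]
is homogeneous of weight $L$. Since $D>0$, every monomial of $\tilde f$ contains some $x_i$ with $i\in S$. Consequently $\tilde\beta>0$ on $U$.

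For $i\in S$ we call a polynomial \emph{flat in $x_i$} if in each of its monomials the exponent of $x_i$ is either $0$ or at least $m_i$.

\begin{lemat}\label{flat}
There is a sum of squares $\tilde s\in\rr[x_0,x]$, homogeneous of positive weight and positive on $U$, such that $\tilde s\tilde f$ is flat in $x_i$ for every $i\in S$.
\end{lemat}

\begin{proof}
We treat the variables one at a time. Let $g$ be homogeneous of weight $e>0$ and positive on $U$, and let $i\in S$. Put $k=m_i-1$, $g_0=g|_{x_i=0}$ and
\[
Q=\sum_{j=0}^k\binom{-1/2}{j}g_0^{k-j}(g-g_0)^j,\qquad h=\tilde\beta\,Q^2+x_i^{m_i}g^{2k}.
\]
Then $h$ is a sum of squares, homogeneous of weight $L+2ke$. It is positive on $U$. Indeed, where $x_i\ne0$ the second term is positive, and where $x_i=0$ we have $Q=g^k$, so the first term is positive.

Let $p(u)=\sum_{j=0}^k\binom{-1/2}{j}u^j$ be the Taylor polynomial of $(1+u)^{-1/2}$. Then $(1+u)p(u)^2=1+\sum_{j=k+1}^{2k+1}c_ju^j$ for some $c_j\in\rr$. Homogenizing this identity gives
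\[
gQ^2=g_0^{2k+1}+\sum_{j=k+1}^{2k+1}c_j\,g_0^{2k+1-j}(g-g_0)^j.
\]
As $x_i$ divides $g-g_0$, it follows that
\[
gh\equiv(\tilde\beta-x_i^{m_i})\,g_0^{2k+1}\pmod{x_i^{m_i}}.
\]
The right-hand side does not contain $x_i$, so $gh$ is flat in $x_i$.

Now let $j\in S$, $j\ne i$. The polynomials flat in $x_j$ form an algebra which contains $x_i$ and $\tilde\beta$ and is stable under the substitution $x_i=0$. So if $g$ is flat in $x_j$, then so is $gh$. It remains to start from $g=\tilde f$, to replace $g$ by $gh$ once for each $i\in S$, and to let $\tilde s$ be the product of the factors $h$.
\end{proof}

\begin{prop}\label{factor}
There are $b,s\in\sos$, positive on $Y$, such that for every sufficiently large integer $N$ the polynomial $P=b^Nsf$ has the following property. For some $c>0$ and $r\in\nn$, and for all $x\in Y$, $v\in\rr^n$,
\begin{alignat}{2}
P''&\ge c|v|^2\quad\text{and}\quad P\ge c(1+|x|^2)&\qquad&\text{if }\ve=1,\label{Pinf}\\
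P''&\ge cf^r|v|^2&&\text{if }\ve=-1.\label{Pzero}
\end{alignat}
\end{prop}

Up to the value of $c$, these inequalities do not depend on the linear coordinates.

\begin{proof}
Take $\tilde s$ from Lemma \ref{flat}, and let $e>0$ be the weight of $\tilde F=\tilde s\tilde f$. Denote by $s$, $\beta$ and $F=sf$ the polynomials obtained from $\tilde s$, $\tilde\beta$ and $\tilde F$ by setting $x_0=1$. For $x\in Y$ and $v\in\rr^n$ put $\tau=f(x)^{1/D}$ and
\[
\hat x=(\tau^{-w_0},\tau^{-w_1}x_1,\ldots,\tau^{-w_n}x_n),\qquad
\hat v=(0,\tau^{-w_1}v_1,\ldots,\tau^{-w_n}v_n).
\]
The points $\hat x$ form a bounded set by \eqref{Q2}, and $\tilde f(\hat x)=1$. So they lie in a compact subset of $U$. By homogeneity,
\begin{equation}\label{sizes}
\beta\asymp\tau^L\quad\text{and}\quad F\asymp\tau^e\quad\text{on }Y.
\end{equation}

\emph{Derivatives of $F$.} From now on indices run over $1,\ldots,n$. Let $I=S\setminus\{0\}$. Put $\lambda_i=|\hat x_i|^{m_i/2-1}|\hat v_i|$ for $i\in I$, and $\lambda_i=|\hat v_i|=|v_i|$ for $i\notin I$. Let $i\in I$. By flatness, $x_i^{m_i-1}$ divides $\partial_i\tilde F$ and all $\partial_i\partial_j\tilde F$ with $j\ne i$, while $x_i^{m_i-2}$ divides $\partial_i^2\tilde F$. Since $\hat x$ is bounded, for all $i,j$ we get
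\[
|\partial_i\tilde F(\hat x)\hat v_i|\le C\lambda_i,\qquad
|\partial_i\partial_j\tilde F(\hat x)\hat v_i\hat v_j|\le C\lambda_i\lambda_j.
\]
For fixed $x$ we have $F(x+tv)=\tau^e\tilde F(\hat x+t\hat v)$ for $t\in\rr$. Together with \eqref{sizes} this yields
\begin{equation}\label{Fder}
\Big(\frac{F'}{F}\Big)^2+\frac{|F''|}{F}\le C\sum_i\lambda_i^2
=C\Big(\tau^{-L}\sum_{i\in I}x_i^{m_i-2}v_i^2+\sum_{i\notin I}v_i^2\Big).
\end{equation}

\emph{The polynomial $b$.} Let $J=\{1,\ldots,n\}\setminus I$ if $\ve=1$, and $J=\{1,\ldots,n\}$ if $\ve=-1$. In both cases $x_J=(x_i)_{i\in J}$ is bounded on $Y$, by \eqref{Q2}. Choose $A\ge1$ with $A\ge8|x_J|^2$ on $Y$, and set
\[
\gamma=\beta+\sum_{i\notin J}x_i^2,\qquad\eta=A+|x_J|^2,\qquad b=\gamma^2\eta,\qquad G=\frac{\gamma''}{\gamma}+|v_J|^2.
\]
If $\ve=-1$, then $\gamma=\beta$. If $\ve=1$, then $\beta=1+\sum_{i\in I}x_i^{m_i}$, so $\beta\le\gamma\le(n+1)\beta$. Thus $\gamma\asymp\tau^L$ and $\eta\asymp1$ on $Y$. Moreover $\gamma''\ge\sum_{i\in I}x_i^{m_i-2}v_i^2$. Hence the right-hand side of \eqref{Fder} is at most $CG$. Next,
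\[
\frac{b''}{b}=2\frac{\gamma''}{\gamma}+2\Big(\frac{\gamma'}{\gamma}+\frac{\eta'}{\eta}\Big)^2+\frac{\eta''}{\eta}-2\Big(\frac{\eta'}{\eta}\Big)^2
\ge2\frac{\gamma''}{\gamma}+\frac{|v_J|^2}{\eta}\ge cG,
\]
because $\eta''=2|v_J|^2$ and $2(\eta')^2\le8|x_J|^2|v_J|^2\le\eta|v_J|^2$.

\emph{Conclusion.} For $N\ge2$, completing the square in $b'/b$ gives
\begin{align*}
\frac{P''}{P}&=N\frac{b''}{b}+N(N-1)\Big(\frac{b'}{b}\Big)^2+2N\frac{b'}{b}\frac{F'}{F}+\frac{F''}{F}\\
&\ge N\frac{b''}{b}-2\Big(\frac{F'}{F}\Big)^2-\frac{|F''|}{F}\ge(cN-C)G,
\end{align*}
with $c,C$ independent of $N$. So $P''\ge PG$ on $Y$ for large $N$.

If $\ve=1$, then $\tau\ge c$ on $Y$ and $\gamma\ge1$, so $P\ge c\gamma$ by \eqref{sizes}. Also $\gamma G\ge|v|^2$, and $\gamma\ge c(1+|x|^2)$ since $x_J$ is bounded. This proves \eqref{Pinf}. If $\ve=-1$, then $G\ge|v|^2$ and $P\asymp f^{(2LN+e)/D}$. As $f$ is bounded on $Y$, \eqref{Pzero} holds for every integer $r\ge(2LN+e)/D$.
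\end{proof}

\section{Convexifying polynomials on semialgebraic sets}

\begin{twr}\label{main}
Let $X\subset\rr^n$ be a convex semialgebraic set, and let $f\in\rr[x]$ be nonnegative and not identically zero on $X$. The following statements are equivalent:
\begin{enumerate}
\item[\rm(a)] there is $q\in\rr[x]$, nonnegative and not identically zero on $X$, such that $qf$ is convex on $X$,
\item[\rm(b)] $f$ satisfies the midpoint inequality \eqref{M} on $X$,
\item[\rm(c)] $f\asymp\psi$ on $X$ for some convex function $\psi:X\to[0,\infty)$,
\item[\rm(d)] there is $\sigma\in\sos$, positive on $X\setminus f^{-1}(0)$, such that $\sigma f$ is convex on $X$.
\end{enumerate}
\end{twr}

\begin{proof}
Clearly (d) implies (a). Lemma \ref{nec} gives (a)$\Rightarrow$(b), and Lemma \ref{envelope} gives (b)$\Leftrightarrow$(c). We prove (b)$\Rightarrow$(d).

\emph{Reductions.} Suppose that $f=f_1\circ\pi$ on $X$, where $\pi$ is an affine map and $f_1$ is a polynomial. The set $\overline{\pi(X)}$ is convex and semialgebraic, and on it $f_1$ is nonnegative and satisfies \eqref{M}. If $\sigma_1$ is as in (d) for $f_1$ on $\overline{\pi(X)}$, then $\sigma_1\circ\pi$ is as in (d) for $f$ on $X$. We apply this first to a projection onto the affine hull of $X$, and then to the quotient map by the subspace $\{v:\partial_vf=0\}$. For constant $f$ we take $\sigma=1$. So we may assume that $X$ is closed with nonempty interior and that $\partial_vf\ne0$ for all $v\ne0$. By Lemma \ref{invariance} all the sets $X_t$ are then compact. After a translation, $f$ attains its minimum on $X$ at $0$.

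If $f(0)>0$, then (d) follows from Proposition \ref{weights}(a) with $T=f(0)$ and Proposition \ref{factor}. Assume that $f(0)=0$.

\emph{Gluing.} By Propositions \ref{weights}(a) and \ref{factor} there is $\sigma_\infty\in\sos$ such that $P_\infty=\sigma_\infty f$ satisfies \eqref{Pinf} on $\{x\in X:f(x)\ge1\}$. Multiplying by a small constant we arrange that $0\le P_\infty\le1/2$ on $X_1$. By \eqref{Pinf} the set $\{x\in X:P_\infty(x)\le1\}$ is bounded, so it lies in $X_T$ for some $T\ge1$. By Propositions \ref{weights}(b) and \ref{factor} there is $\sigma_0\in\sos$, positive on $\{x\in X:0<f(x)\le T\}$, such that $P_0=\sigma_0f$ satisfies \eqref{Pzero} on this set. Enlarging $r$, we also have
\begin{equation}\label{growth}
|P_0''|\le C(1+|x|^2)^r|v|^2\le CP_\infty^r|v|^2\quad\text{on }X\setminus X_T.
\end{equation}
For an odd integer $k\ge r+2$ put
\[
\sigma=\sigma_0+\sigma_\infty^kf^{k-1},\qquad P=\sigma f=P_0+P_\infty^k.
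\]
Then $\sigma\in\sos$, and $\sigma>0$ on $X\setminus f^{-1}(0)$. We have
\[
(P_\infty^k)''=kP_\infty^{k-1}P_\infty''+k(k-1)P_\infty^{k-2}(P_\infty')^2.
\]
We check that $P''\ge0$ on three parts of $X$, with constants independent of $k$.

Where $0<f\le1$ we have $P_\infty\le1/2$ and $P_\infty\le Cf$. Hence
\[
|(P_\infty^k)''|\le Ck^2P_\infty^{k-2}|v|^2\le Ck^22^{-k}f^r|v|^2.
\]
For large $k$ this is at most $P_0''$, by \eqref{Pzero}.

Where $1<f\le T$, both $P_0''$ and $(P_\infty^k)''$ are nonnegative.

Where $f>T$ we have $P_\infty>1$, so $(P_\infty^k)''\ge ckP_\infty^r|v|^2$ by \eqref{Pinf}. For large $k$ this is at least $|P_0''|$, by \eqref{growth}.

Thus for a large odd $k$ we get $P''\ge0$ on $X\setminus f^{-1}(0)$ for all $v$. This set is dense in $X$, so $P$ is convex on $X$.
\end{proof}

For positive polynomials with compact sublevel sets we recover strong convexity for all large exponents, at the cost of one fixed extra factor.

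\begin{cor}
Let $X$ be closed, convex and semialgebraic. Let $f$ be positive on $X$, satisfy \eqref{M}, and have compact sublevel sets $X_t$. Then there are $b,s\in\sos$, positive on $X$, such that $b^Nsf$ is strongly convex on $X$ for all large $N$.
\end{cor}

\begin{proof}
Work in the affine hull of $X$, with the origin at a minimum point of $f|_X$. Apply Proposition \ref{weights}(a) with $T=f(0)$, and then Proposition \ref{factor}.
\end{proof}

Given positive real weights $w_1,\ldots,w_n$, write $t^wx=(t^{w_1}x_1,\ldots,t^{w_n}x_n)$. For a polynomial $P\ne0$ let $P_w$ be the sum of its terms of the largest weight $e$. Then $(PQ)_w=P_wQ_w$, and $t^{-e}P(a+t^wx)\to P_w(x)$ as $t\to\infty$, for every $a\in\rr^n$. This gives

\begin{fact}\label{leading}
Let $K$ be a convex set with $t^wK=K$ for all $t>0$. If $P$ is nonnegative and convex on a translate of $K$, then $P_w$ is nonnegative and convex on $K$.
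\end{fact}

On the whole space the criterion takes an explicit form.

\begin{cor}\label{wholespace}
A polynomial $f$ positive on $\rr^n$ divides a positive convex polynomial if and only if, in suitable linear coordinates, $f\in\rr[x_1,\ldots,x_l]$ for some $l\le n$ and $f_w>0$ on $\rr^l\setminus\{0\}$ for some positive integers $w_1,\ldots,w_l$.
\end{cor}

\begin{proof}
Let $f$ have this form, and let $D$ be the weight of $f_w$. Each $D/w_i$ is a positive integer, because $f_w$ does not vanish on the $i$th axis. So $1+\sum_{i\le l}|x_i|^{D/w_i}$ is a convex function. It is comparable to $f$, and Theorem \ref{main} applies.

Conversely, assume \eqref{M}. After the reductions in the proof of Theorem \ref{main}, $f$ is quasi-elliptic of type $1$ on $\rr^l$. By \eqref{Q2} all $w_i$ are positive and $f\ge c|x_i|^{D/w_i}$. By \eqref{Q1} the polynomials $t^{-D}f(t^wx)$ converge as $t\to\infty$. The limit is at least $c\max_i|x_i|^{D/w_i}$, so it is nonzero and equals $f_w$. The translation made in the reductions does not change $f_w$.
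\end{proof}

The next two examples show that Theorem \ref{main} fails if we restrict the factor or drop semialgebraicity.

\begin{exa}\label{ex1}
Let $X=\rr^2$, $f=1+x^4+x^2y^3+y^6$ and $w=(3,2)$. By Corollary \ref{wholespace} there are nonzero polynomials $q\ge0$ with $qf$ convex. \emph{None of them is convex, and for a given polynomial $b$ at most one power $b^N$ is among them.}

Indeed, by Fact \ref{leading} the polynomial $P=q_wf_w$ is nonnegative and convex. If $P(1,0)=0$, then $P$ vanishes on a half-axis, and by Lemma \ref{invariance} it does not depend on $x$. This is impossible for a nonzero multiple of $f_w$. So $q_w$ contains a pure power of $x$, and its weight is divisible by $3$. Therefore
\[
q_w(1,y)=a_0+a_1y^3+O(y^6),\qquad P(1,y)=a_0+(a_0+a_1)y^3+O(y^6),
\]
with $a_0\ne0$. Convexity of $P$ forces $a_1/a_0=-1$. Hence $q_w$ is not convex, and by Fact \ref{leading} neither is $q$. If $q=b^N$, then $a_1/a_0$ is $N$ times the corresponding ratio for $b$, which determines $N$.
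\end{exa}

\begin{exa}\label{ex2}
Let $\alpha\in(0,1)$ be irrational, $f=1+x+yz$, and
\[
X=\{(x,y,z)\in\rr^3:x\ge0,\ |y|\le x^\alpha/2,\ |z|\le x^{1-\alpha}/2\}.
\]
The set $X$ is closed and convex. On it $f\ge1$ and $f\asymp1+x$, so \eqref{M} holds. \emph{Nevertheless, statement {\rm(a)} of Theorem \ref{main} fails.}

Suppose that $q$ is as in (a), and take $w=(1,\alpha,1-\alpha)$. By Fact \ref{leading} the polynomial $P=q_w\cdot(x+yz)$ is nonnegative and convex on $X$. As in Example \ref{ex1}, $P(1,0,0)\ne0$, so the weight of $P$ is an integer. Since $\alpha$ is irrational, $y$ and $z$ have equal exponents in each monomial of $P$. Thus $P(1,y,z)=p(yz)$ for a polynomial $p$ with $p(0)\ne0$ and $p(-1)=0$. The function $p(yz)$ is convex on $[-\frac12,\frac12]^2$ and constant on both axes, so it has a local maximum at the origin. A convex function is constant near an interior local maximum. Hence $p$ is constant, a contradiction.
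\end{exa}

\begin{remark}
The degree of $\sigma$ in Theorem \ref{main} cannot be bounded in terms of $f$ and the constant in \eqref{M} alone. To see this, take an increasing sequence of polytopes whose union is dense in the set $X$ of Example \ref{ex2}. If they admitted factors of bounded degree, a limit of the normalized factors would satisfy (a) on $X$. Still, \eqref{M} is a first order sentence. So for $X$ and $f$ defined over $\mathbb Q$ the existence of a factor is decidable, by the Tarski--Seidenberg theorem.
\end{remark}

\section{The optimal exponent for the factor $(1+|x|^2)^N$}\label{secexp}

We begin with one variable. The Bernstein--Szeg\H{o} inequality \cite[Theorem 5.1.3]{BE} says that a real trigonometric polynomial $g$ of degree at most $d$ with $|g|\le H$ satisfies $(g')^2+d^2g^2\le d^2H^2$. In particular $|g'|\le dH$, so applying the inequality also to $g'$ we have
\begin{equation}\label{BS}
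(g')^2+d^2g^2\le d^2H^2,\qquad(g'')^2+d^2(g')^2\le d^4H^2.
\end{equation}
For $k\ge2$ define
\[
E_k(g):=k^2g^2+kgg''-(k-1)(g')^2.
\]

\begin{lemat}\label{trig}
Let $g$ be a real trigonometric polynomial of degree at most $d$, where $d\ge1$.
\begin{enumerate}
\item[\rm(a)] If $|g|\le1$, then $E_k(g)\ge(k^2-d^2)g^2-(k-1)d^2$ wherever $g>0$. Equality holds for $g(\theta)=\cos d\theta$.
\item[\rm(b)] If $d$ is even and $1\le g\le\kappa$, then $E_k(g)\ge kg^2\big(k-d^2(\kappa+3)/16\big)$.
\end{enumerate}
\end{lemat}

\begin{proof}
(a) Write $(g')^2=d^2(1-u^2)$ with $u\ge0$. By \eqref{BS} we have $u\ge g$ and $g''\ge-d^2u$. Hence
\[
E_k(g)\ge(k^2-d^2)g^2-(k-1)d^2+d^2(u-g)\big((k-1)u-g\big),
\]
and the last term is nonnegative. The case of $\cos d\theta$ is a direct computation.

(b) Fix a point $\theta_0$. By the Fej\'er--Riesz theorem, $g-1=|R(e^{i\theta})|^2$ for a complex polynomial $R$ of degree at most $d$. Write $e^{-id\theta/2}R(e^{i\theta})=p+ip_1$, where $p,p_1$ are real trigonometric polynomials of degree at most $d/2$. Multiplying $R$ by a constant of modulus one we may assume that $p_1(\theta_0)=0$. At $\theta_0$ we then have $g=1+p^2$, $g'=2pp'$ and $g''\ge2(p')^2+2pp''$. Since $8(p^2-1)\le(1+p^2)^2$ and $2|p|\le1+p^2$,
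\[
(g')^2-gg''\le2(p^2-1)(p')^2-2(1+p^2)pp''\le g^2\big(\tfrac14(p')^2+|p''|\big).
\]
As $p^2\le\kappa-1$ everywhere, the second inequality in \eqref{BS}, applied to $p$, gives
\[
\frac{(p')^2}{4}+|p''|\le\frac{(p')^2}{4}+\frac{(p'')^2}{d^2}+\frac{d^2}{4}\le\frac{d^2(\kappa-1)}{16}+\frac{d^2}{4}=\frac{d^2(\kappa+3)}{16}.
\]
It remains to note that $E_k(g)\ge k^2g^2-k\big((g')^2-gg''\big)$.
\end{proof}

We pass to several variables by restricting forms to planes, as in \cite[Theorem 4.6]{Re2}. Inequalities of Bernstein type were applied to convexity of forms by G.~Blekherman \cite{Bl}. In polar coordinates $(\rho,\theta)$, the Hessian of $\rho^kg(\theta)$ in the orthonormal polar frame is $\rho^{k-2}H_k(g)$, where
\begin{equation}\label{polar}
H_k(g)=\begin{pmatrix}k(k-1)g&(k-1)g'\\(k-1)g'&kg+g''\end{pmatrix},\qquad\det H_k(g)=(k-1)E_k(g).
\end{equation}

Let $X\ne\emptyset$ be closed and convex. Its \emph{recession cone} is
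\[
X^\infty:=\{v\in\rr^n:X+tv\subset X\text{ for all }t\ge0\}.
\]
We call $(f,X)$ \emph{admissible} if $d=\deg f\ge1$, $f>0$ on $X$ and $f_d>0$ on $X^\infty\setminus\{0\}$. For compact $X$ the last condition is void. If $f>0$ on $X$, then $f_d\ge0$ on $X^\infty$, so the last condition also follows from \eqref{E}.

Let $f^h(x_0,x)=x_0^df(x/x_0)$. The closure of $\{(1,x)/|(1,x)|:x\in X\}$ adds to this set only points $(0,v)$ with $v\in X^\infty$, $|v|=1$. For an admissible pair $f^h$ is positive on this compact closure, so the number $\kappa(f,X)$ defined in \eqref{kappa} is finite.

\begin{twr}\label{exponent}
Let $d,N\ge1$ be integers and let $\kappa\ge1$.
\begin{enumerate}
\item[\rm(a)] Let $(f,X)$ be admissible, with $\deg f=d$ and $\kappa(f,X)\le\kappa$. If
\begin{equation}\label{threshold}
4N(N+d)\ge(2N+d-1)\,d^2\kappa^2,
\end{equation}
then $\vf_N$ is convex on $X$. If the inequality is strict, in particular if $N\ge d^2\kappa^2/2$, then $\vf_N$ is strongly convex on $X$.
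\item[\rm(b)] If $n\ge2$, $\kappa>1$ and \eqref{threshold} fails, then there is such a pair, with $X$ a ball, for which $\vf_N$ is not convex on $X$.
\end{enumerate}
\end{twr}

\begin{proof}
Put $k=2N+d$. Then \eqref{threshold} means that $\Delta:=(k^2-d^2)\kappa^{-2}-(k-1)d^2\ge0$.

(a) Normalize $f$ so that the maximum of $|f^h|$ on the unit sphere, which is the supremum in \eqref{kappa}, equals $1$. We have $\vf_N(x)=\Phi(1,x)$, where $\Phi(\xi)=|\xi|^{2N}f^h(\xi)$. Fix $x\in X$ and $v\ne0$. On the plane spanned by $(1,x)$ and $(0,v)$ we can write $\Phi=\rho^kg(\theta)$, where $g$ is a trigonometric polynomial of degree at most $d$ and $|g|\le1$. At the point $(1,x)$ we have $\rho\ge1$ and $g\ge1/\kappa$. By Lemma \ref{trig}(a), $E_k(g)\ge\Delta$ there. So $H_k(g)$ has a positive first entry and determinant at least $(k-1)\Delta\ge0$, and it is positive semidefinite. Its trace $k^2g+g''$ is at most $k^2+d^2$. The least eigenvalue is at least the determinant divided by the trace, hence
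\[
\vf_N''(x)\ge\frac{(k-1)\Delta}{k^2+d^2}\,|v|^2 .
\]

(b) Let $f=\operatorname{Re}(x_1+ix_2)^d$. The supremum in \eqref{kappa} equals $1$. As $\Delta<0$, Lemma \ref{trig}(a) gives an angle $\theta$ at which $\cos d\theta>1/\kappa$ and $E_k(\cos d\theta)<0$. Put $a=(\cos\theta,\sin\theta,0,\ldots,0)$. By \eqref{polar}, the Hessian of $|x|^{2N}f$ at $a$ has a negative eigenvalue. The polynomials $t^{-k}\vf_N(tx)$ tend to $|x|^{2N}f$ coefficientwise as $t\to\infty$. So for large $t$ the Hessian of $\vf_N$ at $ta$ has a negative eigenvalue, while $f(ta)(1+t^2)^{-d/2}>1/\kappa$. A small ball $X$ centred at $ta$ has the required properties.
\end{proof}

\begin{prop}\label{global}
Let $(f,\rr^n)$ be admissible, $d=\deg f$, $\kappa=\kappa(f,\rr^n)$ and $N\ge1$. If
\[
2N+d>\frac{d^2(\kappa+3)}{16},
\]
then $\vf_N$ is strongly convex on $\rr^n$. On the other hand, for all $n\ge2$, even $d\ge2$ and $\kappa\ge4$ there is such a polynomial $f$ for which $\vf_N$ is not convex whenever
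\[
6\le2N+d\le\frac{d^2(\kappa+2)}{16}-6.
\]
\end{prop}

\begin{proof}
Here $d$ is even, and we may normalize $f$ so that $1\le f^h\le\kappa$ on the unit sphere. The first assertion follows as in Theorem \ref{exponent}(a), with Lemma \ref{trig}(b) in place of Lemma \ref{trig}(a).

For the second, take
\[
f=\tfrac{\kappa+1}{2}(1+|x|^2)^{d/2}+\tfrac{\kappa-1}{2}\operatorname{Re}(x_1+ix_2)^d.
\]
Then $\kappa(f,\rr^n)=\kappa$. On the $(x_1,x_2)$-plane the leading form of $\vf_N$ is $\rho^kg(\theta)$, with $k=2N+d$ and $g=\frac{\kappa+1}{2}+\frac{\kappa-1}{2}\cos d\theta$. At a point where $g=4$ we have $(g')^2=3d^2(\kappa-4)$ and $g''=d^2(\kappa-7)/2$. For $k\ge6$ we have $k^2\le(k-3)(k+6)$, so at this point
\[
E_k(g)=16k^2-kd^2(\kappa+2)+3d^2(\kappa-4)<(k-3)\big(16(k+6)-d^2(\kappa+2)\big)\le0.
\]
By \eqref{polar} and Fact \ref{leading}, $\vf_N$ is not convex.
\end{proof}

Finally we show to what extent admissibility is necessary.

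\begin{prop}\label{necessary}
Let $f$ of degree $d\ge1$ be positive on a closed convex set $X$. Assume that $f_d$ does not vanish identically on $X^\infty$, which is automatic if $X^\infty$ has nonempty interior. The following statements are equivalent:
\begin{enumerate}
\item[\rm(a)] $f_d>0$ on $X^\infty\setminus\{0\}$,
\item[\rm(b)] $\vf_N$ is strongly convex on $X$ for all large $N$,
\item[\rm(c)] $\vf_N$ is convex on $X$ for at least one $N\ge1$.
\end{enumerate}
\end{prop}

\begin{proof}
By Theorem \ref{exponent} it suffices to prove (c)$\Rightarrow$(a). Let $V$ be the linear span of $X^\infty$ and let $P$ be the restriction of $|x|^{2N}f_d$ to $V$. By Fact \ref{leading}, $P$ is nonnegative and convex on $X^\infty$, which has nonempty interior in $V$. Suppose that $f_d(v)=0$ for some $v\in X^\infty\setminus\{0\}$. Then $P$ vanishes on the ray through $v$, and $\partial_vP=0$ by Lemma \ref{invariance}. So for each $x\in V$ the product $|x+tv|^{2N}f_d(x+tv)$ is constant in $t$. The first factor has positive degree in $t$, so the second is zero. Thus $f_d=0$ on $V$, contrary to the assumption.
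\end{proof}

\begin{remark}
If $X$ is unbounded and $f_d$ vanishes identically on $X^\infty$, we give no criterion for the particular factor $(1+|x|^2)^N$. For semialgebraic $X$, Theorem \ref{main} still decides whether some polynomial factor exists.
\end{remark}

\end{document}
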